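\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{Shadow covering by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ and $L$ be compact convex sets in $\RR^n$, $n\geq 2$, such that each
hyperplane shadow of $K$ can be translated into the matching shadow of $L$.
Chen, Khovanova, and Klain proved that a translate of $K$ then lies in
$\frac{n}{n-1}L$. A short direct proof of this theorem is given. For any $n+1$
half-spaces containing $L$, the average of $n$ translations supplied by the
hypothesis moves $\frac{n-1}{n}K$ into all of them, and Helly's theorem
finishes the argument. The same average yields, without induction, the sharp
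factor $\frac{n}{n-d}$ for shadows of co-dimension $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be compact convex sets in $\RR^n$, where $n\geq 2$, and suppose
that $K$ can hide behind $L$: in every direction, some translate of the shadow
of $K$ is covered by the shadow of $L$. By how much must $L$ be enlarged before
$K$ can be translated inside it?

Klain \cite{Klain-Shadow} showed that some enlargement may be needed, and that
$K$ can even have more volume than $L$. Chen, Khovanova, and Klain \cite{CKK}
found the exact factor.

\begin{maintheorem}
If $K,L\subseteq\RR^n$ are compact and convex, and the orthogonal projection of
$K$ onto each hyperplane can be translated into that of $L$, then
$$K+x\,\subseteq\,\tfrac{n}{n-1}L \quad\text{for some } x\in\RR^n.$$
\end{maintheorem}

We know of two earlier routes to this result. In \cite{CKK}, Lutwak's
containment theorem \cite{Lutwak} replaces $L$ by a simplex, and an affine
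invariance proposition makes this the standard simplex. The set $K$ is then
pushed into a corner and shown to lie in $n$ prisms, whose intersection is a
cap body with known vertices.

When $L$ has interior, the theorem also follows from work of Brandenberg and
K\"onig \cite[Theorems 3.3 and 4.1]{BK} on core-radii. This route first converts
the shadow hypothesis into the statement that any $n$ points of $K$ can be
translated together into $L$. The conversion rests on an optimality criterion
for containment in \cite{BK}, and on Lutwak's theorem in an earlier form due to
Klain \cite{Klain-Inscr}. A simplex inscribed in $K$ is then compared with its
facets. Both routes use Helly's theorem.

The proof given here consists of Helly's theorem and one average, formed
directly from the translations in the hypothesis. It needs no reduction to
simplices, change of coordinates, optimality criterion, or approximation, and
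sets without interior need no separate treatment.

Several of its ideas come from the works above. Applying Helly's theorem to the
half-spaces around $L$ is the idea behind Lutwak's theorem. When our half-spaces
bound a simplex, the $n$ directions that we use are those of the prisms in
\cite{CKK}. An averaging argument, over the facets of an inscribed simplex,
occurs in \cite{BK}. What we add is a choice of origin in $K$ for which one
half-space takes care of itself, together with the observation that the
translations can then be taken in $L$ and averaged.

Section~\ref{sec.backg} recalls the two textbook facts that are used. The proof
is given in Sections~\ref{sec.half} and~\ref{sec.general}.
Section~\ref{sec.dim} treats shadows of any dimension, and
Section~\ref{sec.conclusion} contains some closing remarks. For related
covering problems see \cite{Klain-Circ}, and for the wider subject of comparing
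bodies through their projections see \cite{Gardner}.

\section{Background}
\label{sec.backg}

Write $\KK_n$ for the family of non-empty compact convex subsets of $\RR^n$,
$V_n$ for volume, $o$ for the origin, and $e_1,\dots,e_n$ for the standard
basis. The orthogonal projection of $K$ onto a subspace $\xi$ is $K_\xi$, and
this is shortened to $K_u$ when $\xi=u^\perp$ for a unit vector $u$. The points
that project into $L_u$ form the cylinder $L+\RR u$. Thus $L_u$ contains a
translate of $K_u$ exactly when
$$K+y\subseteq L+\RR u \quad\text{for some } y\in\RR^n.$$

We use two standard facts; see \cite[Chapter 1]{Schneider}. The first is that
every $L\in\KK_n$ is the intersection of the closed half-spaces that contain
it. The second is Helly's theorem, in the following form.

\begin{theorem}[Helly]
\label{helly}
Consider a family of closed convex sets in $\RR^n$, some finite number of which
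have bounded intersection. If any $n+1$ of the sets have a common point, then
all of them do.
\end{theorem}

This is the usual theorem for finite families, combined with compactness.

\section{When the container has $n+1$ sides}
\label{sec.half}

The half-spaces in the next theorem are arbitrary. In particular, they need not
bound a simplex.

\begin{theorem}
\label{half}
Let $K,L\in\KK_n$, where each $L_u$ contains a translate of $K_u$. If
$H_0,\dots,H_n$ are closed half-spaces containing $L$, then
$H_0\cap\dots\cap H_n$ contains a translate of $\frac{n-1}{n}K$.
\end{theorem}

\begin{proof}
Let $a_0,\dots,a_n$ be outer normals of $H_0,\dots,H_n$. We are free to
translate $K$, so put the origin at a point of $K$ that is farthest in the
direction $a_0$:
\begin{equation}
\label{origin}
o\in K \qquad\text{and}\qquad a_0\cdot x\leq 0 \ \text{ for all } x\in K.
\end{equation}

From now on $i$ and $j$ range over $1,\dots,n$. For each $j$, take a unit vector
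$u_j$ orthogonal to the $n-1$ vectors $a_i$ with $i\neq j$. The hypothesis gives
a vector $y_j$ with
$$K+y_j\subseteq L+\RR u_j.$$
Since $o\in K$, the point $y_j$ lies in this cylinder. Sliding $y_j$ along $u_j$
preserves the inclusion, so we may assume that $y_j\in L$. Set
$$y=\tfrac1n(y_1+\dots+y_n)\in L.$$

Let $x\in K$. The point $\frac{n-1}{n}x+y$ lies in $H_0$, because $y\in H_0$ and
$a_0\cdot x\leq0$. It also lies in each $H_i$, because
$$\frac{n-1}{n}\,x+y=\frac1n\Big(y_i+\sum_{j\neq i}(x+y_j)\Big)$$
is an average of $n$ points of $H_i$. Indeed, $y_i\in L\subseteq H_i$, and for
$j\neq i$ we have $x+y_j\in L+\RR u_j\subseteq H_i$, since $u_j\perp a_i$.
\end{proof}

For example, let $L$ be the plane triangle with vertices $o,e_1,e_2$, let
$K=-L$, and let $H_0,H_1,H_2$ be the half-planes bounding $L$, with $H_0$ along
the hypotenuse. The points $y_j$ are then $e_1$ and $e_2$, and $\frac12K+y$ is
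the triangle joining the midpoints of the sides of $L$.

\section{When the container is arbitrary}
\label{sec.general}

Helly's theorem passes from $n+1$ half-spaces to all of them, and this gives the
Main Theorem.

\begin{theorem}
\label{cover}
Let $K,L\in\KK_n$, where each $L_u$ contains a translate of $K_u$. Then
$K+x\subseteq\frac{n}{n-1}L$ for some $x\in\RR^n$.
\end{theorem}

\begin{proof}
For each closed half-space $H\supseteq L$, the set
$$\big\{v\in\RR^n \;\big|\; \tfrac{n-1}{n}K+v\subseteq H\big\}$$
is a closed half-space with the same outer normal as $H$. Any $n+1$ of these
sets meet, by Theorem~\ref{half}, and $2n$ of them with normals
$\pm e_1,\dots,\pm e_n$ have bounded intersection. By Helly's theorem they have
a common point $v$. Then $\frac{n-1}{n}K+v$ lies in every $H$, and hence in $L$.
Take $x=\frac{n}{n-1}v$.
\end{proof}

Taking volumes recovers the estimate of \cite{CKK}.

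\begin{corollary}
Under the same hypothesis, $V_n(K)\leq\big(\frac{n}{n-1}\big)^nV_n(L)$.
\end{corollary}

The coefficient decreases from $4$ to $e$, and is less than $2.942$ once
$n\geq7$. In \cite{CKK} the constant $2.942$ is extended to $n\leq6$ by means of
an inequality of Ball \cite{Ball}.

\section{Shadows of higher co-dimension}
\label{sec.dim}

The next theorem is obtained in \cite{CKK} by iterating the Main Theorem. The
average gives it in one step.

\begin{theorem}
\label{coverd}
Let $K,L\in\KK_n$ and $1\leq d\leq n-1$. If $L_\xi$ contains a translate of
$K_\xi$ whenever $\dim\xi=n-d$, then $K+x\subseteq\frac{n}{n-d}L$ for some
$x\in\RR^n$.
\end{theorem}

\begin{proof}
Put $k=n-d$. By Helly's theorem, applied as in Section~\ref{sec.general}, it is
enough to translate $\frac knK$ into $n+1$ given closed half-spaces
$H_0,\dots,H_n$ containing $L$. Let $a_0,\dots,a_n$ be their outer normals, and
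position $K$ as in~(\ref{origin}).

Arrange the indices $1,\dots,n$ in a cycle. For each $j$ in the cycle, take a
$k$-dimensional subspace $\xi_j$ containing $a_j,\dots,a_{j+k-1}$, and a vector
$y_j$ with $K+y_j\subseteq L+\xi_j^\perp$. Since $o\in K$, we can slide $y_j$
along $\xi_j^\perp$ into $L$. Let $y\in L$ be the average of $y_1,\dots,y_n$.

For $x\in K$, the point $\frac knx+y$ lies in $H_0$ by~(\ref{origin}). Given $i$
in the cycle, let $J=\{i-k+1,\dots,i\}$. For $j\in J$ we have $a_i\in\xi_j$, so
that $x+y_j\in L+\xi_j^\perp\subseteq H_i$. Therefore
$$\frac kn\,x+y=\frac1n\Big(\sum_{j\in J}(x+y_j)+\sum_{j\notin J}y_j\Big)$$
is an average of $n$ points of $H_i$, and so lies in $H_i$.
\end{proof}

An example from \cite{CKK} shows that the factor is sharp for every $d$,
including $d=1$. To check it, note first that $K$ and $-K$ have equal widths in
all directions. The case $d=n-1$ therefore contains the classical fact that
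$-nK$ covers a translate of $K\in\KK_n$ (a fact that is trivial for $n=1$). Let
$\triangle$ be the simplex with vertices $o,e_1,\dots,e_n$. Applying this fact
inside each $\xi$ shows that $K=\triangle$ and $L=-(n-d)\triangle$ satisfy the
hypothesis of Theorem~\ref{coverd}. On the other hand, suppose that
$\triangle+x\subseteq-\lambda\triangle$ with $\lambda>0$. The vertices $e_i$
force $x_i\leq-1$, and the vertex $o$ forces $x_1+\dots+x_n\geq-\lambda$, so
$\lambda\geq n$. Hence $L$ must be dilated by at least $\frac{n}{n-d}$.

\section{Concluding remarks and an open question}
\label{sec.conclusion}

The proof uses only part of the hypothesis. The convexity of $K$ plays no role.
Moreover, if $L$ is an $n$-dimensional polytope with $N$ facets, then Helly's
theorem is needed only for the $N$ facet half-spaces. It then suffices to assume
shadow covering in at most $\binom{N}{n-1}$ directions, one orthogonal to each
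set of $n-1$ facet normals.

Although the dilation factor is sharp, the resulting volume bound is not
expected to be.

\begin{conjecture}[Chen, Khovanova, and Klain \cite{CKK}]
The hypothesis of the Main Theorem implies that
$V_n(K)\leq\frac{n}{n-1}V_n(L)$.
\end{conjecture}

This is verified in \cite{CKK} for $n=2$, and in all dimensions when $L$ is a
simplex. The argument above does not address it, and we know of no proof for
general $L$ when $n\geq3$.

\begin{thebibliography}{9}

\bibitem{Ball}
K.~Ball, \emph{Shadows of convex bodies}, Trans. Amer. Math. Soc. \textbf{327}
(1991), 891--901.

\bibitem{BK}
R.~Brandenberg and S.~K\"onig, \emph{No dimension-independent core-sets for
containment under homothetics}, Discrete Comput. Geom. \textbf{49} (2013),
3--21. Theorem numbers refer to arXiv:1010.4229.

\bibitem{CKK}
C.~Chen, T.~Khovanova, and D.~A. Klain, \emph{Volume bounds for shadow
covering}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1161--1177;
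arXiv:1109.1619.

\bibitem{Gardner}
R.~J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press,
2006.

\bibitem{Klain-Inscr}
D.~A. Klain, \emph{Containment and inscribed simplices}, Indiana Univ. Math. J.
\textbf{59} (2010), 1231--1244; arXiv:0905.3514.

\bibitem{Klain-Shadow}
D.~A. Klain, \emph{Covering shadows with a smaller volume}, Adv. Math.
\textbf{224} (2010), 601--619; arXiv:0804.2718.

\bibitem{Klain-Circ}
D.~A. Klain, \emph{If you can hide behind it, can you hide inside it?}, Trans.
Amer. Math. Soc. \textbf{363} (2011), 4585--4601; arXiv:0905.3703.

\bibitem{Lutwak}
E.~Lutwak, \emph{Containment and circumscribing simplices}, Discrete Comput.
Geom. \textbf{19} (1998), 229--235.

\bibitem{Schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
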